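\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Level correlations of critical random-matrix ensembles at strong
coupling: a proof in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-level correlation function and the spectral compressibility of
Gaussian ensembles with critical random hopping $\sim(b/r)^d$ are determined
rigorously for $b^d\ll1$. The results hold in every dimension $d$, for
orthogonal and unitary symmetry, with the system size sent to infinity before
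$b\to0$. The correlation function tends to an explicit function of $s/b^d$
with no adjustable constant. On the cubic torus this function has an $s^{-2}$
tail, which disproves the error-function and Gaussian laws conjectured from
numerical data. Those laws do hold on a ring with the chord distance. The
compressibility is $1-c_{d,\beta}b^d+o(b^d)$, where $c_{d,1}=\sqrt2\,v_d$,
$c_{d,2}=\pi v_d/2$, and $v_d$ is the volume of the unit ball. The main step is
to show that truncating the hopping at any range $r$ produces a localization
length $O(r)$.
\end{abstract}
\maketitle

\section{Introduction}

Random matrices model the spectra of many complex quantum systems. Real
symmetric matrices ($\beta=1$) describe spinless systems with time-reversal
invariance, and complex Hermitian ones ($\beta=2$) describe systems without
it.\cite{Mehta} At an Anderson transition the levels obey a third kind of
statistics, intermediate between those of Wigner--Dyson and
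Poisson.\cite{crit} The standard model for it is the power-law random banded
matrix ensemble,\cite{MF} in which hopping over a distance $r$ has amplitude of
order $(b/r)^d$.

The basic measure of spectral correlations is the two-level correlation
function (TLCF). Using Levitov's renormalization group,\cite{Lev} Mirlin and
Evers\cite{ME} found that on a ring with $b\ll1$ it is an error function for
$\beta=1$ and one minus a Gaussian for $\beta=2$. They also noted that the
critical TLCF depends on the sample shape. Cuevas\cite{Cu} computed the TLCF
numerically for $d=1,2,3$. He conjectured that the same two forms hold with $b$
replaced by $b^d$ and with fitted constants, and he found a compressibility
$1-c_{d,\beta}b^d$. The virial expansion\cite{YK} organizes such calculations
by the number of interacting levels. It has given the three-level term of the
compressibility in $d=1$,\cite{KYC} and the small-$b$ compressibility in
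$d=2$.\cite{ORC}

These expansions come without a bound on the remainder, and the omission
matters. In a system of size $L$ a state meets about $b^d\ln L$ resonances, so
at fixed $b$ the matrix does not remain almost diagonal as $L\to\infty$. Indeed,
the two-dimensional model is found to become metallic at large $b$.\cite{ORC}
Rigorous work on power-law hopping has dealt mainly with
localization\cite{AM,JS} and with one-dimensional matrices of large
bandwidth.\cite{FYY} We know of no published proof of the strong-coupling level
statistics of the critical ensemble.

In this work we give such a proof in every dimension, with errors that are
uniform in $L$. The limits that we obtain are those suggested by the two-level
term of the virial expansion. What is new is the control of all the other
resonances, on arbitrarily many length scales. This settles the conjecture of
Ref.~\onlinecite{Cu}: the scaling variable $s/b^d$ and the linear law for the
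compressibility are correct, but the proposed shapes of the TLCF are not.

Section~\ref{mam} defines the model and proves the localization estimate on
which everything rests. The TLCF is obtained in Sec.~\ref{res} and the level
number variance in Sec.~\ref{lnv}. Section~\ref{sum} collects the conclusions
and their limitations.

\section{Model and methods}
\label{mam}

\subsection{The ensemble}

The sites form the torus $(\mathbb Z/L\mathbb Z)^d$. Put $N=L^d$ and $g=b^d$.
As in Ref.~\onlinecite{Cu}, $H=V+W$ is Hermitian with independent centered
Gaussian entries. The diagonal entries $V_x$ have density
$p(E)=\sqrt{\beta/2\pi}\,e^{-\beta E^2/2}$. The hopping amplitudes are real for
$\beta=1$ and circular complex for $\beta=2$, with
\begin{equation}
S_{xy}=\E|W_{xy}|^2=\frac1{2\beta}\,\frac{g^2}{g^2+|x-y|^{2d}},\qquad x\ne y .
\end{equation}
We implement periodic boundary conditions by taking $|x-y|$ to be the shortest
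Euclidean distance on the torus. For $d=1$ all proofs also cover the chord
distance $(L/\pi)|\sin(\pi(x-y)/L)|$ of Ref.~\onlinecite{ME}.

The TLCF $R_{d,\beta}(s)$ is the density of pairs of distinct levels at
separation $s$, in units of the mean spacing. The conjecture of
Ref.~\onlinecite{Cu} is that, for small $g$,
\begin{equation}
\label{conj}
R_{d,1}(s)=\operatorname{erf}(a_{d,1}|s|/g),\qquad
R_{d,2}(s)=1-\exp(-a_{d,2}s^2/g^2).
\end{equation}

Throughout, $E$ lies in a fixed bounded interval and $z=E+i\eta$. Constants
$C,c,g_0>0$ depend only on $d$ and on that interval, and $g\le g_0$. We write
$\|\cdot\|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_\op$ for the
operator norm, $P_A$ for the projection on a set of sites, and $B_x(D)$ for a
ball. The symbols $\E_x$ and $\E_{xy}$ denote averages over $V_x$ and over
$V_x,V_y$.

Fix a smooth nonincreasing function $\theta$ equal to $1$ on $[0,1/4]$ and to
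$0$ on $[1/2,\infty)$. For $r\ge1$, let $H^r$ be the ensemble with variances
$S_{xy}\theta(|x-y|/r)$. Thus $H^1=V$ and $H^\infty=H$. For $r'<r$ we can write
$H^r=H^{r'}+W'$, where $W'$ is an independent Gaussian matrix with variances
$S'_{xy}\le Cg^2r'^{-2d}$.

We consider resolvents
\[
G=(H^r_\Omega-E-i\Gamma)^{-1},
\]
extended by zero outside $\Omega$. Here $\Omega$ is any set of sites and
$\Gamma>0$ is any nonrandom diagonal matrix, which we call the absorption. Since
$\im G=G\Gamma G^*=G^*\Gamma G$, we have
$\|\Gamma^{1/2}G\Gamma^{1/2}\|_\op\le1$. Since $H^T$ and $H$ have the same law,
each estimate below has a counterpart for $G^*$.

\subsection{Averaging over the disorder}

Let $G^{(x)}$ be the resolvent with site $x$ removed, and put
$\phi_x^+=e_x-G^{(x)}H^re_x$ and $\phi_x^-=e_x-G^{(x)*}H^re_x$. The Schur
formula gives
\begin{equation}
\label{schur}
G_{xx}=\frac1{V_x-w_x},\qquad G-G^{(x)}=G_{xx}\,\phi_x^+(\phi_x^-)^*,\qquad
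\im w_x=\|\Gamma^{1/2}\phi_x^\pm\|^2 ,
\end{equation}
where $w_x$ and $\phi_x^\pm$ do not depend on $V_x$. Hence
\begin{equation}
\label{wegner}
\nu_x:=\E_x\im G_{xx}=\pi p(w_x)\le C .
\end{equation}
Here $p$ is extended harmonically to the upper half-plane. The extension is
positive and Lipschitz, and it vanishes at infinity. If $\Gamma\ge\eta$, then
$G-G^{(x)}$ has trace norm at most $1/\eta$, and
\[
q_x(D):=\frac{\eta}{\im w_x}\sum_{|u-x|>D}|\phi^+_x(u)|^2\le1 .
\]

\begin{lemma}
\label{L1}
If $\Gamma\ge\eta$ and the numbers $a_x$ are real, then
\[
\E\Big|\sum_x a_xG_{xx}\Big|^2\le
C\Big(\sum_x|a_x|\Big)\Big(\sum_x|a_x|+\max_x|a_x|/\eta\Big).
\]
\end{lemma}
\pf Call the sum $Z$ and use $|Z|^2=\re Z^2+2(\im Z)^2$. Shifting the contours
of $V_x$ and $V_y$ by $-i$ gives $|\E G_{xx}G_{yy}|\le C$, which bounds the
first term. In the second, multiply $|a_x|\im G_{xx}$ by
\[
\sum_y|a_y|\im G_{yy}\le\sum_y|a_y|\im G^{(x)}_{yy}+\max_y|a_y|/\eta
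\]
and apply Eq.~(\ref{wegner}) twice. \epf

The next lemma trades one collective mode of the disorder for absorption. Its
second half is a form of the weak-$L^1$ estimate used in
Ref.~\onlinecite{AENSS}.

\begin{lemma}
\label{L2}
Let $\Pi\ge0$ be diagonal with $\|\Pi\|\le1$, and let $\hat G$ be the resolvent
with absorption $\Gamma+\Pi$. If $X,Y$ are independent of $V$ and $0<s<1$, then
\[
\E\|XGY\|^s\le C_s\,\E\Big[\|X\hat GY\|^s+
\|X\hat G\Pi^{1/2}\|^s\,\|\Pi^{1/2}\hat GY\|^s\Big].
\]
\end{lemma}
\pf Let $\tau$ be an independent standard Cauchy variable. The density of
$V+\tau\Pi$ relative to that of $V$ is
\[
\E_\tau\big[\cosh(\beta\tau\Tr\Pi V)\,e^{-\beta\tau^2\|\Pi\|^2/2}\big]\ge c .
\]
We may therefore replace $V$ by $V+\tau\Pi$. The resolvent then equals
\[
\hat G+2i\zeta\,\hat G\Pi^{1/2}(1-\zeta U)^{-1}\Pi^{1/2}\hat G,\qquad
U=1+2i\Pi^{1/2}\hat G\Pi^{1/2},
\]
where $\zeta=(\tau+i)/(\tau-i)$ is uniform on the unit circle. The matrix $U$
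is a contraction because $\im\hat G\ge\hat G^*\Pi\hat G$. Thus
$v^*(1-\zeta U)^{-1}v$ has positive real part in the disk and equals $\|v\|^2$
at its center. The mean value property for its $s$th power, followed by
polarization, gives
\[
\E_\tau|u^*(1-\zeta U)^{-1}v|^s\le C_s\|u\|^s\|v\|^s .
\]
The same bound holds for matrices $u,v$, since $\|Z\|^s$ is comparable to the
mean of $|h_1^*Zh_2|^s$ over independent standard Gaussian vectors $h_1,h_2$.
\epf

As a first application, remove one or two sites $x,y$ and take
$\Pi_u=c(|u-x|^{-2d/3}+|u-y|^{-2d/3})$. Then $\sum_uS_{xu}/\Pi_u\le Cg^2$, and
Lemma~\ref{L2} gives
\begin{equation}
\label{self}
\E\big|(H^re_x)^*G^{(xy)}H^re_y\big|^{3/4}\le Cg^{3/2}.
\end{equation}
In particular, for $\Gamma=\eta\le g^2$ and any $\Omega$ and $r$,
\begin{equation}
\label{dos}
\E|w_x-z|^{3/4}\le Cg^{3/2},\qquad \E|\nu_x-\pi p(E)|\le Cg^{3/2}.
\end{equation}

We next estimate the effect of adding long bonds. Let $G^0$ and $G$ belong to
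$H^{r'}$ and $H^{r'}+W'$. Put
\[
\sigma^2=\max S'_{uv},\qquad \lambda=\max_u\sum_{v\in\Omega}S'_{uv},\qquad
\mathcal S[A]_{uv}=\delta_{uv}\sum_yS'_{uy}A_{yy}+(2-\beta)S'_{uv}A_{vu}.
\]
For a vector or matrix $\varphi$ independent of $W'$, let
$\psi=\varphi-GW'\varphi$. Its variation is $\delta\psi=-G\,\delta W'\psi$.
Write $\E'$ for the average over $W'$. Gaussian integration by parts gives
\begin{equation}
\label{ibp}
\E'W'\psi=-\E'\mathcal S[G]\psi,\qquad
\E'\|\Gamma^{1/2}(\psi-\varphi)\|^2=\im\E'\Tr\varphi^*\mathcal S[G]\psi .
\end{equation}
The second identity follows from the first because
$\|\Gamma^{1/2}GW'\varphi\|^2=-\im\Tr\varphi^*W'\psi$.

\begin{lemma}
\label{L3}
Let $\mathcal D=\|\Gamma^{1/2}(G-G^0)\Gamma^{1/2}\|$.

(a) If $\Gamma\ge\eta\ge\max(\sigma,\lambda)$, then
$\E\mathcal D^2\le C|\Omega|(\lambda+q\sigma^2/\eta)$, where
$q=\max_u\E q_u(r'/4)\le1$ refers to $G$.

(b) If $|\Omega|\sigma\le1$, then $\E\mathcal D\le C(|\Omega|\sigma)^{2/3}$ for
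every $\Gamma$.
\end{lemma}
\pf (a) Take $\varphi=G^0\Gamma^{1/2}$, so that $\psi=G\Gamma^{1/2}$ and
$\varphi\varphi^*=\im G^0$. Write $\psi=\varphi+(\psi-\varphi)$ on the right of
Eq.~(\ref{ibp}) and use the Cauchy--Schwarz inequality. With
$m_u=\sum_vS'_{uv}G_{vv}$, this gives
\[
\E\mathcal D^2\le C\sum_u\E\Big[\im G^0_{uu}\Big(\im m_u+\frac{|m_u|^2}\eta\Big)
+\frac1{\eta^2}\sum_vS'^2_{uv}|G_{vu}|^2\Big].
\]
By Eq.~(\ref{schur}), replacing $G$ by $G^{(u)}$ changes $m_u$ by at most
$(\sigma^2/\eta)(q_uq_u^-)^{1/2}$, where $q^-_u$ is defined with $\phi_u^-$.
This bound does not depend on $V_u$. The last sum over $v$ is at most
$\sigma^4q_u\im G_{uu}/\eta$. Averaging over $V_u$ and using Lemma~\ref{L1}, we
bound each summand by
\[
C\Big[\lambda+\frac{q\sigma^2}\eta
+\frac\lambda\eta\Big(\lambda+\frac{\sigma^2}\eta\Big)
+\frac{q\sigma^4}{\eta^3}\Big],
\]
which proves (a).

(b) Add $\eta=(|\Omega|\sigma)^{2/3}/|\Omega|$ to the absorption, and call the
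new resolvent $G_\eta$. This changes $\Gamma^{1/2}G\Gamma^{1/2}$ by at most
$\eta\|\Gamma^{1/2}G_\eta\|\,\|G\Gamma^{1/2}\|$, whose mean is at most
$C\eta|\Omega|$ by Eq.~(\ref{wegner}). The same holds for $G^0$. Now apply (a)
with $\lambda\le|\Omega|\sigma^2$. \epf

\subsection{Localization for truncated hopping}

Define $T(A,A')=\|P_A\Gamma^{1/2}G\Gamma^{1/2}P_{A'}\|$. Its square is
proportional to the conductance between the absorbing regions $A$ and $A'$.

\begin{theorem}
\label{T1}
Let $g\le g_0$, $1\le r<\infty$, and $\rho=10^3r$. For all $L,\Omega,\Gamma$
and all integers $k\ge1$,
\[
\E\,T\big(B_x(\rho),B_y(\rho)\big)^{1/2}\le g^{k/5}\qquad
\text{if }|x-y|\ge13k\rho .
\]
\end{theorem}

The point is that $g_0$ does not depend on $r$. The usual single-site
criterion\cite{AM} cannot give this, because the critical hopping is not
summable. Our argument follows the pattern of finite-volume
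criteria,\cite{ASFH} with an absorbing shell in place of a sum over boundary
sites.

\medskip
\pf Write $\Lambda_j=B_x(j\rho)$. Let $\mathcal T(D)$ be the supremum of the
left side over $|x-y|\ge D$ and all $L,\Omega,\Gamma$. Let $\epsilon_r$ be the
supremum of $\E T(\Lambda_1,\Lambda_2^c)^{1/2}$ over $L$, $\Gamma$, and
$\Omega\subset\Lambda_4$. We prove
\begin{equation}
\label{ind}
\mathcal T(13k\rho)\le[C(\epsilon_r+g)]^{k+1},\qquad \epsilon_r\le g^{1/4},
\end{equation}
assuming these bounds for all ranges between $1$ and $r/2$. They imply the
theorem. Choose $\gamma=c\rho^{-d/2}\le1$ with $2\gamma^2|\Lambda_6|\le1$.

\emph{Step 1: absorption of strength $\gamma$ screens.} Suppose that
$\Omega\subset\Lambda_6$, that $\Gamma\ge\gamma$, and that $B,B'$ are at
distance at least $\rho/2$. We claim that
\begin{equation}
\label{screen}
\E\|P_BGP_{B'}\|_\op\le g^3r^{-4d}.
\end{equation}
Take $r'=1$ if $r^d\le g^{-1/2}$, and $r'=r^{0.95}$ otherwise. In both cases
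$\sigma^2\le Cg\,r^{-1.9d}$. Expand
\[
G=\sum_{j<200}(-G^0W')^jG^0+(G^0W')^{200}G .
\]

In a term with $j<200$, every path from $B$ to $B'$ contains an entry
$G^0_{uv}$ with $|u-v|\ge r$. For $r'=1$ this entry vanishes. Otherwise
$\gamma|G^0_{uv}|\le1$, and the theorem at range $r'$ bounds all integer
moments of this quantity by $g^{cr^{0.05}}$. The remaining factors have moments
polynomial in $r$. Since $r^d>g^{-1/2}$, these terms are smaller than any fixed
power of $g/r$ when $g_0$ is small.

For the remainder we use Chevet's inequality and Gaussian
concentration.\cite{LT} For fixed matrices $X,Y$, they bound the $L^k$ norm of
$\|XW'Y\|_\op$ by
\[
C_k\sigma\big(\|X\|_\op\|Y\|+\|X\|\,\|Y\|_\op\big).
\]
Unequal variances reduce to equal ones by adding an independent Gaussian matrix
and using Jensen's inequality. We also have $\|G^0\|_\op\le1/\gamma$ and
$\|G^0\|^2\le\gamma^{-1}\Tr\im G^0$. Given the hopping, this trace has mean at
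most $Cr^d$, and it changes by at most $2/\gamma$ when one $V_u$ changes. The
bounded-difference inequality therefore bounds its $L^k$ norm by $C_kr^d$.
Consequently $\|G^0W'G^0\|_\op\|W'\|_\op$ has $L^k$ norm at most
\[
C_k\sigma^2r^{7d/4}\le C_kg\,r^{-0.15d}.
\]
The remainder has mean norm at most $Cg^{100}r^{-14d}$, and
Eq.~(\ref{screen}) follows.

\emph{Step 2: factorization across a shell.} Let $\Omega,\Gamma$ be arbitrary
and $|x-y|\ge13\rho$. Put $X=P_{\Lambda_1}\Gamma^{1/2}$ and
$Y=\Gamma^{1/2}P_{B_y(\rho)}$. Let $\Pi$ equal $\gamma$ on the shell
$\Lambda_6\setminus\Lambda_2$, and possibly also on the corresponding shell
around $y$, and let it vanish elsewhere. Denote by $\hat G_U$ the resolvent on
$U\cap\Omega$ with absorption $\Gamma+\Pi$.

For $j=3,4,5$, let $\Theta_j$ be the hopping between $\Lambda_j$ and its
complement. It is supported on the set $\partial_j$ of sites $u$ with
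$\big||u-x|-j\rho\big|\le r$. Define
\begin{gather*}
\omega=1+\max_j\|\Theta_j\|_\op/\gamma,\qquad
\Delta_j=\|P_{\partial_j}\hat G_{\Lambda_{j+1}\setminus\Lambda_j}
P_{\partial_{j+1}}\|_\op\quad(j=3,4),\\
T_{\rm in}=\|X\hat G_{\Lambda_4}\Pi^{1/2}\|\le|\Lambda_1|^{1/2},\qquad
T_j=\|\Pi^{1/2}\hat G_{\Lambda_j^c}Y\|\quad(j=4,5).
\end{gather*}
The resolvent identities
\[
X\hat G=X\hat G_{\Lambda_4}(1-\Theta_4\hat G),\qquad
X\hat G_{\Lambda_4}P_{\partial_4}=
-X\hat G_{\Lambda_4}\Theta_3\hat G_{\Lambda_4\setminus\Lambda_3}P_{\partial_4}
\]
and the equality $\Pi=\gamma$ on each $\partial_j$ give
\begin{equation}
\label{inner}
\|X\hat G\Pi^{1/2}\|\le T_{\rm in}+|\Lambda_1|^{1/2}\omega^2\Delta_3,\qquad
\|X\hat GY\|\le|\Lambda_1|^{1/2}\omega^2\Delta_3\|\Pi^{1/2}\hat GY\| .
\end{equation}
For $U\supset\Lambda_5^c$ we have
$\hat G_UY=(1-\hat G_U\Theta_5)\hat G_{\Lambda_5^c}Y$, and so
$\|\Pi^{1/2}\hat G_UY\|\le\omega T_5$. Finally,
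\[
\hat GY=(1-\hat G\Theta_4)\hat G_{\Lambda_4^c}Y,\qquad
P_{\partial_4}\hat G_{\Lambda_4^c}Y=
-P_{\partial_4}\hat G_{\Lambda_5\setminus\Lambda_4}\Theta_5\hat G_{\Lambda_4^c}Y
\]
give $\|\Pi^{1/2}\hat GY\|\le T_4+\omega^3\Delta_4T_5$.

Put $Z=|\Lambda_1|^{1/2}\omega^3(\Delta_3+\Delta_4)$. Since
$\E\omega^3\le Cr^{3d}$, Eq.~(\ref{screen}) gives $\E Z^{1/2}\le g$. The
variables $T_{\rm in}$ and $T_4$ depend on disjoint sets of matrix entries, and
so do $Z$ and $T_5$. Lemma~\ref{L2} now yields
\[
\E\|XGY\|^{1/2}\le C\,\E\big[(T_{\rm in}T_4)^{1/2}+(ZT_5)^{1/2}\big]
\le C(\epsilon_r+g)\max_j\E T_j^{1/2}.
\]

First use both shells. The first inequality of Eq.~(\ref{inner}), applied
around $y$ to the adjoint, gives $\E T_j^{1/2}\le\epsilon_r+g$. Hence
$\mathcal T(13\rho)\le C(\epsilon_r+g)^2$. Next use only the shell around $x$,
and cover it by $C$ balls of radius $\rho$. This gives
$\mathcal T(D)\le C(\epsilon_r+g)\mathcal T(D-6\rho)$ for $D\ge13\rho$.
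Together these prove the first bound in Eq.~(\ref{ind}).

\emph{Step 3: change of scale.} Let $\Omega\subset\Lambda_4$ and
$r'=\max(1,r/15)$, so that $|\Omega|\sigma\le Cg$. By Lemma~\ref{L3}(b),
replacing $H^r$ by $H^{r'}$ changes $\E T(\Lambda_1,\Lambda_2^c)^{1/2}$ by at
most $Cg^{1/3}$. For $r'=1$ the new value is zero. Otherwise cover $\Lambda_1$
and $\Lambda_4\setminus\Lambda_2$ by $C$ balls of radius $\rho/15$ centered in
these sets, and apply Eq.~(\ref{ind}) at range $r'$ to each pair. We obtain
$\epsilon_r\le C(g^{1/4}+g)^2+Cg^{1/3}\le g^{1/4}$. \epf

From now on $\Gamma=\eta\le g^2$. Suppose that $g^2\le\eta r^d\le1$, and let
$G^0$ belong to $H^r$ on any $\Omega$. For a ball $A$ of radius $\rho$ we have
$T(A,A')^2\le\eta\Tr P_A\im G^0$, so Lemma~\ref{L1} gives $\E T^4\le C$.
Interpolation with Theorem~\ref{T1} gives $\E T^2\le Cg^{k/10}$. Sum over balls
$A'$ and use $1/\eta\le r^dg^{-2}$. With $\xi=C_0r$ and $C_0$ large, we find
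\begin{equation}
\label{tail}
\eta\sum_{x\in A}\ \sum_{|u-x|>k\xi}\E|G^0_{ux}|^2\le r^dg^{5k},\qquad k\ge1 .
\end{equation}

\subsection{Escape probability in the full model}

Define
\[
\alpha=\frac1{100},\qquad \delta=\frac\alpha d,\qquad
\ell^d=\frac g\eta,\qquad \ell_\pm^d=g^{\mp\alpha}\ell^d .
\]
The length $\ell$ is the distance at which the hopping is of order $\eta$. For
the resolvent of $H$ on the whole torus, let
\[
\mathcal E(D)=\eta\sum_{|y|>D}\E|G_{y0}|^2=\E\,\nu_0q_0(D).
\]
Since $\nu_0\ge c$ when $|w_0-z|\le1$, Eq.~(\ref{dos}) gives
$\E q_0(D)\le C\mathcal E(D)+Cg^{3/2}$.

Truncate at a range $r\ge\ell_+$ with $\eta r^d\le1$. Then
$\sigma\le Cg^\alpha\eta$ and $\lambda\le Cg^{1+\alpha}\eta$. Lemma~\ref{L3}(a),
Eq.~(\ref{tail}), and translation invariance give
\[
\mathcal E(C_0r)\le Cg^{1+\alpha}+Cg^{2\alpha}\mathcal E(r/4).
\]
Starting from $\mathcal E\le C$ and iterating $51$ times, we obtain a constant
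$C_1$ such that
\begin{equation}
\label{escape}
\mathcal E(C_1\ell_+)+\E q_0(C_1\ell_+)\le Cg^{1+\alpha}.
\end{equation}

\section{Two-level correlation function}
\label{res}

Let $h$ be a centered Gaussian variable with $\E|h|^2=1$, real for $\beta=1$
and circular complex for $\beta=2$. With $Q=[-1/2,1/2]^d$, define
\begin{equation}
\label{F}
\Phi_\beta(t)=\E\,\frac{t\,\mathbf 1_{|h|<t}}{\sqrt{t^2-|h|^2}},\qquad
F_{d,\beta}(t)=\int_Q\Phi_\beta\big(\sqrt\pi\,|v|^d\,|t|\big)\,dv .
\end{equation}
For the chord distance, $|v|$ stands for $|\sin\pi v|/\pi$. Let $E_j$ be the
eigenvalues of $H$, and put $s_j=Np(E)(E_j-E)$ and $g_E=ge^{-\beta E^2/2}$. By
Eq.~(\ref{dos}), the $s_j$ have mean density $1+O(g^{3/2})$.

\begin{theorem}
\label{T2}
Let $d\ge1$ and $\beta=1,2$. Suppose that $g\to0$ and $gN\to\infty$, with no
upper bound on $N$. For every continuous compactly supported function $f$,
\[
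\frac1{g_E^2}\,\E\sum_{j\ne k}f\Big(\frac{s_j}{g_E},\frac{s_k}{g_E}\Big)
\longrightarrow\iint f(t,t')\,F_{d,\beta}(t-t')\,dt\,dt' .
\]
\end{theorem}

In other words, $R_{d,\beta}(g_Et)\to F_{d,\beta}(t)$ weakly. This includes the
case in which $L\to\infty$ is taken first, along any subsequence.

\subsection{Reduction to two sites}

Let $D_{xy}$ be the determinant of the $2\times2$ block of $\im G$ on the sites
$x,y$. Minami's estimate\cite{Min} states that $0\le\E_{xy}D_{xy}\le C$. Define
\[
K(y-x)=\E\big[\nu_x\im G^{(x)}_{yy}-D_{xy}\big].
\]
Since $\sum_{x\ne y}D_{xy}=(\Tr\im G)^2-\Tr(\im G)^2$, we have the exact
identity
\begin{equation}
\label{pair}
\E\sum_{j\ne k}\im\frac1{E_j-z}\,\im\frac1{E_k-z}
=\sum_x\E\,\nu_x\im\Tr G^{(x)}-N\sum_{y\ne0}K(y).
\end{equation}

\begin{lemma}
\label{L4}
For all $L$ and $0<\eta\le g^2$,
\[
\eta\sum_{y\ne0}K(y)=\pi^2p(E)^2\,\mathcal I+O(g^{1+\delta}),\qquad
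\mathcal I=\eta\sum_{y\ne0}\E\Big[1-\frac\eta{\sqrt{\eta^2+|W_{0y}|^2}}\Big].
\]
\end{lemma}

\pf \emph{Step 1: short and long distances.} Since $|K|\le C$, the distances
$|y|<\ell_-$ contribute $O(g^{1+\alpha})$. The identity
$G_{yy}-G^{(0)}_{yy}=G_{y0}G_{0y}/G_{00}$ gives $|K(y)|\le2\E|G_{y0}|^2$. By
Eq.~(\ref{escape}), the distances $|y|>C_1\ell_+$ also contribute
$O(g^{1+\alpha})$. Both bounds hold for $\mathcal I$ as well, because the
expectations in it are at most $\min(1,S_{0y}/\eta^2)$. It remains to treat
$\ell_-\le|x-y|\le C_1\ell_+$.

\emph{Step 2: two-site formula.} The block of $G$ on $x,y$ is
$(\operatorname{diag}(V_x,V_y)-M)^{-1}$, with $M$ independent of $V_x,V_y$. In
the rest of this proof, $\phi_x^\pm$ and $\phi_y^\pm$ are formed with
$G^{(xy)}$. Put
\[
\gamma_x=\im M_{xx}=\eta\|\phi_x^\pm\|^2,\qquad
m=\frac{M_{xy}}{\sqrt{\gamma_x\gamma_y}},\qquad
\tilde m=\frac{M_{yx}}{\sqrt{\gamma_x\gamma_y}} .
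\]
A change of variables gives
\begin{equation}
\label{two}
\E_{xy}D_{xy}=\iint p(\re M_{xx}+\gamma_xt)\,p(\re M_{yy}+\gamma_yt')\,
\frac{1-|m-\overline{\tilde m}|^2/4}{|(t-i)(t'-i)-m\tilde m|^2}\,dt\,dt' .
\end{equation}

We also need the following bound, valid when all entries of $M-z$ have modulus
at most $1$:
\begin{equation}
\label{low}
\E_{xy}\big(|G_{xy}|^2+|G_{yx}|^2\big)\ge c\min(1,|m|^2+|\tilde m|^2).
\end{equation}
To prove it, let $\mu=\max(|M_{xy}|,|M_{yx}|)$. Choose $a_x\in[\gamma_x,2]$ and
$a_y\in[\gamma_y,2]$ with $a_xa_y=\max(\gamma_x\gamma_y,\mu^2)$. On the
rectangle $|V_x-\re M_{xx}|\le a_x$, $|V_y-\re M_{yy}|\le a_y$, the determinant
of $\operatorname{diag}(V_x,V_y)-M$ has modulus at most $3a_xa_y$. This
rectangle contributes at least $c\mu^2/(a_xa_y)$.

\emph{Step 3: the truncated system.} Take $r^d=g^{2\alpha}\ell^d$ and write
$H=H^r+W'$. A superscript $0$ refers to $H^r$. We have
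\[
\sigma\le Cg^{-2\alpha}\eta,\qquad \lambda\le Cg^{1-2\alpha}\eta,\qquad
\xi/\ell_-=C_0g^\delta .
\]
Let $\varphi_x^\pm=\phi_x^{0\pm}/\|\phi_x^{0\pm}\|$, and similarly for $y$. Let
$\mathcal G$ be the event that $|m^0|,|\tilde m^0|\le g$ and that, for all
$k\ge1$, each of these four unit vectors has squared norm at most $g^k$ beyond
distance $k\xi$ from its site. Then
\begin{equation}
\label{good}
\sum_{\ell_-\le|x-y|\le C_1\ell_+}\Prob(\mathcal G^c)\le Cg^{3/2}\ell_+^d ,
\end{equation}
where the sum runs over $x-y$. Indeed, by Eq.~(\ref{self}) the entries of
$M^0-z$ have modulus at most $1$ except with probability $Cg^{3/2}$. The
condition on $m^0,\tilde m^0$ then follows from Eqs.~(\ref{low}) and
(\ref{tail}) and Markov's inequality. For the condition on $\varphi_x^\pm$, fix
$y$ and apply Eq.~(\ref{tail}) with that site removed. After the average over
$V_x$, its left side is $\sum_{x\in A}\E\,\nu_xq_x(k\xi)$, and $\nu_x\ge c$ on
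the event just described. The vectors at $y$ are treated symmetrically.

Partition the torus into boxes $B$ with sides of order $\xi$. On $\mathcal G$,
each of the four vectors satisfies $\|P_B\varphi\|\le a_B$, with nonrandom
$a_B$ and $\sum_Ba_B\le C$. Therefore, for any random matrix $A$,
\begin{equation}
\label{box}
\E\,\mathbf 1_{\mathcal G}\|A\varphi\|^2\le C\max_B\E\|AP_B\|_\op^2 .
\end{equation}
Apply this to $\varphi_x^+-\varphi_x^-=2i\eta\,G^{0(xy)}\varphi_x^-$. By
Eq.~(\ref{wegner}), the right side of Eq.~(\ref{box}) is then at most
$C\eta r^d\le Cg$. Let $\varphi_x$ be the normalized restriction of
$\varphi_x^++\varphi_x^-$ to $B_x(\xi)$. It is real when $\beta=1$, and
\begin{equation}
\label{real}
\E\,\mathbf 1_{\mathcal G}\|\varphi_x-\varphi_x^\pm\|^2\le Cg .
\end{equation}

\emph{Step 4: restoring the long bonds.} Write
$\mathcal S=\mathcal S[G^{(xy)}]$. For a set $I$ of coordinate directions, let
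$\nabla_I$ be the product of the first differences in those directions. Any
function $f$ satisfies
\[
\max_B|f|\le C\sum_Ir^{|I|}\,|B|^{-1}\sum_{u\in B}|\nabla_If(u)| ,
\]
as one sees by iterating the one-dimensional case. Also
$|\nabla_IS'_{uv}|\le Cg^2(r+|u-v|)^{-2d-|I|}$. The kinks of the torus distance
do no harm here, since each coordinate is differenced at most once.
Lemma~\ref{L1} thus controls the maximum over $B$ of the diagonal part of
$\mathcal S$. The off-diagonal part, restricted to $B$, has mean squared
Hilbert--Schmidt norm at most $C\sigma^4r^d/\eta$. With Eq.~(\ref{box}) we get
\[
\E\,\mathbf 1_{\mathcal G}\big(\|\mathcal S\varphi\|^2+
\|\mathcal S^*\varphi\|^2\big)\le\kappa^2\eta^2,\qquad
\kappa=Cg^{1/2-3\alpha},
\]
for each of the four vectors.

Let $\psi_x^\pm=\phi_x^\pm/\|\phi_x^{0\pm}\|$. The resolvent identity gives
$\psi^+_x=\varphi_x^+-G^{(xy)}W'\varphi_x^+$, and likewise for $\psi_x^-$ with
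the adjoint resolvent. If
$\varepsilon^2=\E\mathbf 1_{\mathcal G}\|\psi_x^\pm-\varphi_x^\pm\|^2$, then
Eq.~(\ref{ibp}) gives $\varepsilon^2\le\kappa(1+\varepsilon)$. Hence
$\varepsilon^2\le2\kappa$.

The same identity gives $M_{xy}=M^0_{xy}-(\phi_x^{0-})^*W'\phi_y^+$, that is,
\[
m\,\|\psi_x^+\|\,\|\psi_y^+\|=m^0-\frac{(\varphi_x^-)^*W'\varphi_y^++\mathcal Q}
\eta,\qquad \mathcal Q=(\varphi_x^-)^*W'(\psi_y^+-\varphi_y^+).
\]
By Eq.~(\ref{ibp}), $\E'\mathcal Q=-\E'(\varphi_x^-)^*\mathcal S\psi_y^+$. The
variation of $\mathcal Q$ is
\[
\delta\mathcal Q=(\psi_x^-)^*\delta W'\psi_y^+-(\varphi_x^-)^*\delta W'\varphi_y^+ .
\]
The Gaussian inequality\cite{Pis} $\E|f-\E f|\le C\,\E\|\nabla f\|$, for a
function of independent standard Gaussian variables, therefore yields
\[
\E\,\mathbf 1_{\mathcal G}|\mathcal Q|\le C\kappa\eta+C\sigma\sqrt\kappa
\le Cg^{1/5}\eta .
\]

Put $\zeta=\varphi_x^*W'\varphi_y$. Given $H^r$, this is a centered Gaussian
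variable of the same type as $W_{xy}$, with variance
\begin{equation}
\label{zeta}
\sum_{u,v}S_{uv}|\varphi_x(u)|^2|\varphi_y(v)|^2=S_{xy}\,[1+O(g^\delta)]
\le Cg^{-2\alpha}\eta^2 .
\end{equation}
Combine these estimates with Eqs.~(\ref{dos}) and (\ref{real}). On $\mathcal G$,
apart from an event of probability $Cg^{1/10}$ that does not involve $V_x,V_y$,
\[
|m+\zeta/\eta|+|\tilde m+\bar\zeta/\eta|\le g^{1/10},\qquad
|\zeta|\le g^{-2\alpha}\eta,\qquad |M_{xx}-z|+|M_{yy}-z|\le g .
\]

\emph{Step 5: evaluation.} For real $k$ one has $|(t-i)(t'-i)-k^2|\ge1$ and
\[
\int\frac{dt'}{|(t-i)(t'-i)-k^2|^2}=\frac\pi{1+k^2+t^2}.
\]
On the event of Step 4 we may therefore replace $m\tilde m$ by
$|\zeta|^2/\eta^2$ in Eq.~(\ref{two}), its numerator by $1$, and both densities
by $p(E)$. The result is
\[
\E_{xy}D_{xy}=\frac{\pi^2p(E)^2\,\eta}{\sqrt{\eta^2+|\zeta|^2}}+O(g^{0.08}).
\]
On the same event $|w_x-M_{xx}|\le\gamma_x|m\tilde m|\le Cg^{1-4\alpha}$ for
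every $V_y$, and so
\[
\E_{xy}\,\nu_x\im G^{(x)}_{yy}=\pi^2p(E)^2+O(g^{1/2}).
\]
Off that event both averages are bounded. By Eq.~(\ref{good}), all these errors
contribute $O(\eta\ell_+^dg^{0.08})=O(g^{1.07})$ to $\eta\sum_yK(y)$.

Finally, $\E[1-\eta(\eta^2+S|h|^2)^{-1/2}]$ is increasing and concave in $S$
and vanishes at $S=0$. By Eq.~(\ref{zeta}), replacing $\zeta$ by $W_{xy}$ thus
makes a relative error $O(g^\delta)$. Since $\mathcal I\le Cg$, the lemma
follows. \epf

\noindent\emph{Proof of Theorem~\ref{T2}.} Let $\mu$ be the measure on the
plane defined by the left side. We use the eigenvalue-counting estimates of
Ref.~\onlinecite{CGK}, which hold conditionally on $W$. If $n(J)$ counts the
levels in an interval $J$, its $k$th factorial moment is at most
$C_k(N|J|)^k$. Moreover, $\E\,n(J)[n(J')-1]\le CN^2|J||J'|$ for $J\subset J'$.

The second estimate gives $\mu([-a,a]\times[-a',a'])\le Caa'$. Hence
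subsequential limits of $\mu$ exist, and products of the Lorentzians
$\mathcal P_u(t)=u/[\pi(t^2+u^2)]$ are uniformly integrable.

A common shift of all $V_x$ by $O(g/N)$ has a likelihood ratio equal to
$1+O(gN^{-1/2})$ in $L^2$. By the first estimate, the random sum in the theorem,
including its prefactor, has $L^2$ norm $O(1/g)$. Every limit of $\mu$ is
therefore invariant under common translations of $t$ and $t'$. It is described
by an even measure $\mathcal R$ in the variable $t-t'$.

Now fix $u>0$, take $\eta=ug_E/[Np(E)]$, and divide Eq.~(\ref{pair}) by
$[\pi Np(E)]^2$. The left side tends to $\int\mathcal P_{2u}\,d\mathcal R$. In
the first term on the right, replace $\nu_x$ by $\pi p(E)$. By Eq.~(\ref{dos})
and Lemma~\ref{L1}, the error is $O(g^{3/4}g^{-1/2})$, so this term tends to
$1$. Lemma~\ref{L4} turns the second term into a Riemann sum. We obtain
\[
\int\mathcal P_{2u}\,d\mathcal R=\int_Q\E\frac u{\sqrt{u^2+k_v^2}}\,dv,\qquad
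k_v=\frac{|h|}{2\sqrt\pi\,|v|^d}.
\]
On the other hand,
\[
\frac u{\sqrt{u^2+k^2}}=\int_{|t|>2k}\mathcal P_{2u}(t)\,
\frac{|t|\,dt}{\sqrt{t^2-4k^2}} .
\]
An even measure is determined by these integrals, which give its Stieltjes
transform in the variable $t^2$. Thus $d\mathcal R=F_{d,\beta}(t)\,dt$. \epf

\subsection{Orthogonal symmetry}

For $\beta=1$ the average in Eq.~(\ref{F}) is a modified Bessel function,
\[
\Phi_1(t)=\sqrt{\pi/2}\;t\,e^{-t^2/4}I_0(t^2/4).
\]
For the chord distance we use the fact that, whenever $t>|h|$,
\begin{equation}
\label{chord}
\frac2\pi\int_0^{\pi/2}
\frac{t\sin\vartheta\,\mathbf 1_{t\sin\vartheta>|h|}}
{\sqrt{t^2\sin^2\vartheta-|h|^2}}\,d\vartheta=1 .
\end{equation}
It gives $F_{1,1}(t)=\operatorname{erf}(|t|/\sqrt{2\pi})$, which is the formula
of Ref.~\onlinecite{ME} in the present normalization.

The cubic torus behaves differently. For both symmetry classes,
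$\int_0^\infty(\Phi_\beta-1)\,dt=0$ and $\Phi_\beta(t)=1+1/(2t^2)+O(t^{-4})$.
The integral of $\Phi_\beta-1$ over $Q$ in Eq.~(\ref{F}) is thus minus its
integral over the complement of $Q$. Hence, for large $t$,
\begin{equation}
\label{power}
F_{d,\beta}(t)=1-\frac{J_d}{2\pi t^2}+O(t^{-4}),\qquad
J_d=\int_{\mathbb R^d\setminus Q}\frac{dv}{|v|^{2d}}>0 .
\end{equation}
No choice of $a_{d,1}$ in Eq.~(\ref{conj}) reproduces this tail, in any
dimension.

At small $t$ we have $F_{d,1}\simeq(\pi/\sqrt2)\,|t|\int_Q|v|^d\,dv$. In $d=1$
an error function with this slope has $a_{1,1}=\pi^{3/2}/(8\sqrt2)\approx0.492$,
close to the value $0.502$ fitted in Ref.~\onlinecite{Cu}.

\subsection{Unitary symmetry}

For $\beta=2$ we find
\[
\Phi_2(t)=2t\,e^{-t^2}\int_0^te^{u^2}\,du .
\]
With the chord distance, Eq.~(\ref{chord}) gives $F_{1,2}(t)=1-e^{-t^2/\pi}$. On
the cubic torus Eq.~(\ref{power}) applies with the same amplitude, and it
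excludes the Gaussian form in Eq.~(\ref{conj}).

At small $t$ we have $F_{d,2}\simeq2\pi t^2\int_Q|v|^{2d}\,dv$. In $d=1$ the
coefficient is $\pi/6\approx0.524$, to be compared with the fitted $0.495$. The
tail amplitudes are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab}Tail amplitudes of Eq.~(\ref{power}) and compressibility
coefficients of Theorem~\ref{T3}. The values in brackets are the slopes fitted
in Ref.~\onlinecite{Cu} at finite $g$, between $0.02$ and $0.12$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $d=1$ & $2$ & $3$\\ \hline
$J_d$ & $4$ & $4+2\pi$ & $8/3+20\sqrt2\arctan(1/\sqrt2)$\\
$c_{d,1}$ & 2.83 (2.27) & 4.44 (3.88) & 5.92 (4.87)\\
$c_{d,2}$ & 3.14 (2.55) & 4.93 (3.90) & 6.58 (5.46)
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Level number variance}
\label{lnv}

The compressibility does not follow from Theorem~\ref{T2} by integration,
because separations $s\gg g$ could contribute at the same order. The uniformity
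of Lemma~\ref{L4} in $\eta$ allows us to exclude this.

We count levels with a Lorentzian window of width $\eta=a/N$:
\[
n=\sum_j\frac{\eta^2}{(E_j-E)^2+\eta^2},\qquad
\chi_L(E,a)=\frac{2\Var n}{\E n}.
\]
The factor $2$ makes this ratio equal to $1$ for Poisson levels. For a
stationary spectrum, it is the average of the form factor over times $t>0$ with
weight $2\eta e^{-2\eta t}$. The compressibility $\chi$ is its limit as
$L\to\infty$ and then $a\to\infty$.

\begin{theorem}
\label{T3}
Let $I$ be a bounded interval and $g\le g_0$. For every $a\ge1$,
\[
\limsup_{L\to\infty}\int_I\big|\chi_L(E,a)-1+c_{d,\beta}\,g_E\big|\,dE
\le Cg^{1+\delta},\qquad c_{d,1}=\sqrt2\,v_d,\quad c_{d,2}=\frac\pi2\,v_d .
\]
Here $v_d$ is the volume of the unit ball, and $C$ and $g_0$ do not depend
on $a$.
\end{theorem}

We first show that $\bar\nu=N^{-1}\sum_x\nu_x$ does not fluctuate. The
zero--one law used for this is in the spirit of Ref.~\onlinecite{JL}.

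\begin{lemma}
\label{L5}
For fixed $g\le g_0$ and $a>0$, with $\eta=a/N$,
\[
\lim_{L\to\infty}\int_I\big[\Var\bar\nu+\E\,\nu_0\min(1,\im w_0)\big]\,dE=0 .
\]
\end{lemma}
\pf \emph{Infinite volume.} Let $H_k$ be obtained from $H$ by deleting the
entries of range or modulus larger than $k$, and let $G_k$ be its resolvent. At
fixed $z$, translation invariance gives
\[
\E\|(G-G_k)e_0\|^2\le(\im z)^{-4}\,\E\|(H-H_k)e_0\|^2 .
\]
This tends to zero as $k\to\infty$, uniformly in $L$. Each $G_k$ is a norm
limit of polynomials in $H_k$. It follows that $\Var\bar\nu\to0$ as
$L\to\infty$ at fixed $z$. It also follows that the entries of $G(z)$ converge
in law to translation-covariant functions of independent Gaussian variables on
$\mathbb Z^d$, analytic in $z$. For almost every $E$, the limiting Herglotz
functions $w_u$ and $G_{uu}$ almost surely have finite boundary values. Fix
such an $E$ in an interval $I'$ that contains a neighborhood of $I$.

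\emph{Vanishing of $\im w_0(E+i0)$.} In finite volume take any $\eta\le g^2$,
and put $z'=E+i\eta/4$. We have
\[
\phi_0^+(z')-\phi_0^+(z)=(z'-z)\,G^{(0)}(z')\,\phi_0^+(z).
\]
Relative to $\|\phi_0^+(z)\|$, the norm of this difference is at most
\[
\eta\|G^{(0)}(z')P_{B_0(C_1\ell_+)}\|+3\,q_0(C_1\ell_+)^{1/2}.
\]
By Eqs.~(\ref{wegner}) and (\ref{escape}), the mean square of this bound is
$O(g^{1-\alpha})$. Since $\im w_0=\im z\,\|\phi_0^+\|^2$, we get
$\im w_0(z')\le\frac12\im w_0(z)$ with probability at least $1/2$. Let
$L\to\infty$ and then $\eta\to0$. It follows that $\im w_0(E+i0)=0$ with
probability at least $1/2$.

For any $u\ne0$, Eq.~(\ref{schur}) gives
\[
\im G_{uu}\le2\im G^{(0)}_{uu}+2|G_{0u}|^2\im w_0,\qquad
\im w_0\ge\eta\|G^{(0)}We_0\|^2\ge|W_{u0}-c_u|^2\im G^{(0)}_{uu},
\]
where $c_u$ is independent of $W_{u0}$. Also $\E|G_{0u}|^{1/2}\le C$ by
Lemma~\ref{L2}. Hence $\im G_{uu}/\im w_0$ is bounded in probability, uniformly
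in $L$ and $\eta$. So $\im w_0(E+i0)=0$ almost surely implies
$\im w_u(E+i0)=0$ for all $u$. This event is translation invariant and has
positive probability, so its probability is $1$.

\emph{Return to $\eta=a/N$.} The function $Z_x=(w_x-i)/(w_x+i)$ is analytic and
bounded by $1$. For $\eta_0>\eta$, the Poisson formula gives
\[
\int\mathcal P_{\eta_0-\eta}(t)\,|Z_x(E+t+i\eta)-Z_x(E+i\eta_0)|^2\,dt
\le1-|Z_x(E+i\eta_0)|^2 .
\]
Average this inequality and integrate over $E\in I'$. By the previous step, the
right side tends to zero as $L\to\infty$ and then $\eta_0\to0$. Both $\nu_x$ and
$\nu_x\min(1,\im w_x)$ are continuous functions of $Z_x$ on the closed disk, and
the second vanishes on the circle. The assertion therefore follows from the
corresponding statements at $E+i\eta_0$, proved above. \epf

\noindent\emph{Proof of Theorem~\ref{T3}.} The terms $j=k$ in $n^2$ sum to
$n/2-(\eta^2/2)\re\Tr G^2$. Integration by parts in $V$ and Lemma~\ref{L1} give,
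at fixed $a$,
\[
\eta^2|\E\Tr G^2|=\beta\eta^2\,|\E(\Tr V\,\Tr G)|=O(N^{-1/2}).
\]

The terms $j\ne k$ have mean $\eta^2$ times Eq.~(\ref{pair}). By
Eq.~(\ref{schur}),
\[
|\E_x\Tr(G-G^{(x)})|\le C\min(1,\im w_x)/\eta .
\]
Moreover, $\E n=a\,\E\bar\nu$, and $\E n^2$ is bounded at fixed $a$.
Lemma~\ref{L5} thus shows that, in $L^1(I)$ as $L\to\infty$,
\[
\eta^2\sum_x\E\,\nu_x\im\Tr G^{(x)}=a\,\E(\bar\nu n)+o(1)=(\E n)^2+o(1).
\]
We conclude that
\[
\Var n=\tfrac12\E n-a\eta\sum_{y\ne0}K(y)+o(1).
\]
By Eq.~(\ref{dos}), $\E n=a[\pi p(E)+O(g^{3/2})]$. Lemma~\ref{L4} now gives
\[
\chi_L(E,a)=1-2\pi p(E)\,\mathcal I+O(g^{1+\delta})+o(1),
\]
with a constant in the $O$ term that does not depend on $a$.

As $L\to\infty$,
\[
\mathcal I\to a\int_Q\E\Big[1-\Big(1+\frac{g^2|h|^2}{2\beta a^2|v|^{2d}}
\Big)^{-1/2}\Big]\,dv .
\]
Extending the integral to $\mathbb R^d$ changes it by $O(g^2/a)$, and so does
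replacing the chord distance by the Euclidean one. Since
$\int_0^\infty(1-t/\sqrt{1+t^2})\,dt=1$, the extended integral equals
$v_d\,g\,\E|h|/\sqrt{2\beta}$. Therefore $c_{d,\beta}=\sqrt\pi\,v_d\,\E|h|$,
where $\E|h|=\sqrt{2/\pi}$ for $\beta=1$ and $\E|h|=\sqrt\pi/2$ for $\beta=2$.
\epf

The relation $\chi=(1-d_2/d)/2$, proposed in Ref.~\onlinecite{CKL} in terms of
the correlation dimension $d_2$, requires $\chi\le1/2$. Theorem~\ref{T3} proves
that it fails at strong coupling in every dimension, as indicated by
Refs.~\onlinecite{ME} and \onlinecite{Cu}. The slopes fitted in the latter work
lie $13$--$21\%$ below the limiting values in Table~\ref{tab}. Those fits were
made at values of $g$ that our error bounds do not cover.

\section{Summary}
\label{sum}

We have determined the strong-coupling level correlations of the Gaussian
critical ensemble in every dimension, for $\beta=1$ and $2$, uniformly in the
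system size. The TLCF is given by Eq.~(\ref{F}). It reduces to the
error-function and Gaussian laws on the chord ring, whereas on the cubic torus
it has the power-law tail of Eq.~(\ref{power}). The compressibility is
$1-c_{d,\beta}g_E+O(g^{1+\delta})$ with explicit $c_{d,\beta}$. Both results
rest on Theorem~\ref{T1}, which shows that resonances accumulated over any
number of scales do not spread a state much beyond the range of the longest
bond.

The threshold $g_0$ is very small, and the exponent $\delta=1/(100d)$ is not
optimized. Theorem~\ref{T3} concerns Lorentzian windows and is averaged over the
energy. Our estimates apply to every subsequential limit as $L\to\infty$ at
fixed $g$, but we have not proved that this limit is unique. Its uniqueness and
the higher orders in $g$ remain open here.

\end{document}
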